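\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\newcommand{\bilin}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\proj}[2]{\Pi_{#1}[#2]}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}

\title{Gradient Dynamics in First-Price Auctions:\\ A Short Proof via Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahunbay, Zheng and Lin proved that online gradient ascent leads a discretised, complete-information first-price auction to (almost) the second-price outcome in time-average. Their proof develops a family of cubic potentials and a general theorem for composing potentials across subgames. We give a short, self-contained proof which needs neither. It uses one property of the algorithm: a buyer has no regret against projecting their mixed strategy onto a fixed convex set. We recover the theorem in full, including its additively separable potential. When the two highest values differ by one, our potential also eliminates one further bid, improving the general bound on its frequency from $O(T^{-1/4})$ to $O(T^{-1/2})$.
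\end{abstract}

\section{Introduction}

One item is sold repeatedly by first-price auction to $N\ge2$ buyers. Their values $v_1\ge\dots\ge v_N$ are fixed integers, and each buyer bids an integer below their value. Ahunbay, Zheng and Lin \cite{AZL} recently showed that if the two strongest buyers learn by online gradient ascent (OGA), then in the long run the item is sold essentially as in a second-price auction. This paper is concerned with the following question.

\begin{center}
\emph{How little does one need to know about gradient ascent\\ to prove that it reaches the second-price outcome?}
\end{center}

The usual no-regret property is not enough, since coarse correlated equilibria of the auction can have low revenue \cite{FLN}. For mean-based learners, the known results depend on the number of buyers with the highest value \cite{DHLZ}, or assume that play converges \cite{KN}. Ahunbay and Bichler \cite{AB} identified all the linear strategy modifications against which OGA has no regret. These settle the case of three or more buyers with the highest value, but not the general case. The proof in \cite{AZL}, the only one we know of, therefore turns to quadratic modifications, generated by cubic potentials. We show that Euclidean projections suffice.

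\subsection{Technical Barriers \& Contributions}

We give a new proof of the main result of \cite{AZL}, in a slightly stronger form.

\begin{theorem*}[Informal version of Theorem \ref{thm:main} and Corollary \ref{cor:welfare}]
Let buyers $1$ and $2$ run OGA with suitable, possibly different, step sizes, and let the other buyers choose their bids arbitrarily. In the limit of time-averages,
\begin{enumerate}[label=(\alph*)]
\item if $v_1\le v_2+1$, then welfare is at least $v_1-1$ and revenue is at least $v_1-2$;
\item if $v_1\ge v_2+2$, then buyer $1$ wins and pays $v_2$.
\end{enumerate}
\end{theorem*}

\paragraph{Ties \& Half-Spaces}
As in \cite{AZL}, we remove the bids of buyer $1$ from the bottom up, using the modification of \cite{AB} which replaces every bid up to $k$ by a uniformly random higher bid. The barrier is a two-way tie at $k$, where this modification gains exactly nothing. The cubic potentials of \cite[Theorem 4.1]{AZL} serve to tilt the uniform distribution towards $k+1$, and so make the gain positive.

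We instead project buyer $1$'s strategy onto the half-space $x_1(k)\le x_1(k+1)$. If bid $k$ is more likely than bid $k+1$, the projection moves probability from $k$ to $k+1$, which is profitable at a tie. If it is not, then a tie at $k$ is no more likely than buyer $1$ outbidding the same rival bids with $k+1$. But then buyer $2$ loses outright, and gains from the uniform modification. This treatment of ties is the new idea in the paper.

\paragraph{One Induction in the Original Game}
A bid of $k$ wins outright, loses, or ties, and we bound each of the three probabilities with one projection. The bounds hold at every strategy profile of the original auction, so they can simply be added. This removes the need for subgames, for extending potentials, and for the composition theorem \cite[Theorem 3.2]{AZL}. The separate case analyses for $v_1=v_2+2$ and $v_1>v_2+2$ become one application of external regret.

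\subsection{Further Related Work}

\paragraph{Guarantees of gradient ascent}
Regret bounds against gradients of tangential potentials are due to Ahunbay \cite{Ahunbay}; see also Soleymani, Farina and Jaillet \cite{SFJ}. Cai, Daskalakis, Luo, Wei and Zheng \cite{CDLWZ} showed that OGA has no regret against proximal maps, and singled out projections onto subsets as an example. Our Lemma \ref{lem:regret} is that special case. We include its short proof, which is their adaptation of the argument of Zinkevich \cite{Zinkevich}.

\paragraph{Learning in auctions}
Eliminating low bids one at a time goes back to the analyses of fictitious play \cite{HMS} and mean-based learning \cite{DHLZ}. Recent work also studies revenue under no-swap-regret learning \cite{IS}, and extends the approach of \cite{AB} to Bayesian auctions \cite{BDBAPS}.

\subsection{Overview of the Paper}
Section \ref{sec:prelims} fixes the model. Section \ref{sec:projections} derives regret bounds and potentials from projections, and Section \ref{sec:FPA} proves the theorem. Apart from two textbook facts about projections, everything we use is proved here.

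\section{Preliminaries}\label{sec:prelims}

For a non-empty closed convex set $C\subseteq\mathbb{R}^n$, let $\proj{C}{z}$ be the point of $C$ nearest to $z$ in the Euclidean norm, and let $\dist(z,C)=\|z-\proj{C}{z}\|$. The two facts we need are that $\Pi_C$ is $1$-Lipschitz, and that $\frac12\dist(\cdot,C)^2$ is differentiable with gradient $z-\proj{C}{z}$ \cite{Moreau}.

\subsection{The auction and its mixed-extension}

There are $N\ge2$ buyers with integer values $v_1\ge\dots\ge v_N\ge1$, where $v_1\ge2$. Buyer $i$ chooses a bid $b_i\in B_i=\{0,\dots,v_i-1\}$. We write $m_i=\max_{j\ne i}b_j$ for the highest rival bid. Ties are broken uniformly, so
\[
u_i(b)=\begin{cases}(v_i-b_i)/|\{j: b_j=b_i\}| & \text{if } b_i\ge m_i,\\ 0&\text{otherwise.}\end{cases}
\]
Let $X_i\subseteq\mathbb{R}^{B_i}$ be the simplex of probability distributions on $B_i$, and let $X=\times_iX_i$. At a profile $x\in X$ the bids $b_i\sim x_i$ are drawn independently, and $u_i(x)$ is the expected utility. We write $\Pr_x$ for probabilities under this draw. When the subscript is omitted, the probability is regarded as a function of $x$. The gradient $\nabla_iu_i(x)$ has the entries $u_i(a,x_{-i})\in[0,v_1]$ for $a\in B_i$, so $\|\nabla_iu_i(x)\|^2\le v_1^3$.

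\subsection{Gradient ascent and potential proofs}

Buyer $i$ runs \textbf{online gradient ascent} if, from an arbitrary $x_i^1\in X_i$,
\[
x_i^{t+1}=\proj{X_i}{x_i^t+\eta_{it}\nabla_iu_i(x^t)}
\]
for positive, non-increasing step sizes $\eta_{it}$. For a horizon $T$ we set
\[
\rho_i(T)=\frac1{\eta_{iT}}+\frac{v_1^3}{2}\sum_{t=1}^T\eta_{it}.
\]
The theorem of \cite{AZL} asserts both convergence and the existence of a potential that certifies it, in the following sense.

\begin{definition}[\cite{AZL}]\label{def:potential}
A differentiable function $h_i$ on $X_i$ is \textbf{tangential} if each $\nabla h_i(x_i)$ lies in the tangent cone $\operatorname{cl}\{\gamma(y-x_i): y\in X_i,\ \gamma\ge0\}$. A set $B_1'\subseteq B_1$ is \textbf{eliminated via the additively separable potential} $h_1(x_1)+h_2(x_2)$ if $h_1,h_2$ are tangential, have Lipschitz gradients, and satisfy
\[
\sum_{i=1}^2\bilin{\nabla h_i(x_i)}{\nabla_iu_i(x)}\ \ge\ \Pr\nolimits_x[b_1\in B_1']\qquad\text{for all }x\in X.
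\]
\end{definition}

\section{Elimination of Strategies via Projections}\label{sec:projections}

For a non-empty closed convex set $C\subseteq X_i$, the \textbf{gain} of buyer $i$ from projecting onto $C$ is the function
\[
R_{i,C}(x)=u_i(\proj{C}{x_i},x_{-i})-u_i(x)=\bilin{\proj{C}{x_i}-x_i}{\nabla_iu_i(x)}.
\]

\begin{lemma}[cf.\ \cite{CDLWZ}]\label{lem:regret}
If buyer $i$ runs OGA, then $\sum_{t=1}^TR_{i,C}(x^t)\le\rho_i(T)$, whatever the other buyers do.
\end{lemma}

\begin{proof}
Let $d_t=\dist(x_i^t,C)$ and $y=\proj{C}{x_i^t}$. Since $y\in C$, and $\Pi_{X_i}$ is $1$-Lipschitz and fixes $y$,
\[
d_{t+1}^2\le\|x_i^{t+1}-y\|^2\le\|x_i^t+\eta_{it}\nabla_iu_i(x^t)-y\|^2\le d_t^2-2\eta_{it}R_{i,C}(x^t)+\eta_{it}^2v_1^3.
\]
Divide by $2\eta_{it}$ and sum over $t$. As $0\le d_t^2\le2$ and $1/\eta_{it}$ is non-decreasing, summation by parts gives $\sum_{t=1}^T(d_t^2-d_{t+1}^2)/(2\eta_{it})\le1/\eta_{iT}$.
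\end{proof}

\begin{definition}\label{def:negligible}
A function $q:X\to\mathbb{R}$ is \textbf{negligible} if it is bounded above on $X$ by a finite non-negative combination $\sum_jc_jR_{i_j,C_j}$ of gains of buyers $i_j\in\{1,2\}$.
\end{definition}

Gains of buyers $1$ and $2$ are negligible, and so is any function bounded above by a non-negative combination of negligible functions. By Lemma \ref{lem:regret}, if both buyers run OGA, then a negligible function satisfies
\begin{equation}\label{eq:average}
\frac1T\sum_{t=1}^Tq(x^t)\ \le\ \frac KT\max\{\rho_1(T),\rho_2(T)\},\qquad\text{where }K=\sum_jc_j.
\end{equation}
The same combination provides a potential. For $i=1,2$, let
\begin{equation}\label{eq:potential}
h_i(x_i)=-\frac12\sum_{j:\,i_j=i}c_j\dist(x_i,C_j)^2,\qquad\text{so that}\qquad\nabla h_i(x_i)=\sum_{j:\,i_j=i}c_j\big(\proj{C_j}{x_i}-x_i\big).
\end{equation}
This gradient is Lipschitz, and it lies in the tangent cone because each $\proj{C_j}{x_i}$ lies in $X_i$. Moreover $\sum_{i=1}^2\bilin{\nabla h_i}{\nabla_iu_i}=\sum_jc_jR_{i_j,C_j}\ge q$. Hence, \emph{if $\Pr[b_1\in B_1']$ is negligible, then $B_1'$ is eliminated in the sense of Definition \ref{def:potential}.}

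\section{Analysis of the First-Price Auction}\label{sec:FPA}

\begin{theorem}\label{thm:main}
Let
\[
B_1'=\begin{cases}\{b_1\in B_1: b_1<v_1-2\}&\text{if }v_1\le v_2+1,\\ \{b_1\in B_1: b_1\ne v_2\}&\text{if }v_1\ge v_2+2.\end{cases}
\]
Then $B_1'$ is eliminated via an additively separable potential $h_1(x_1)+h_2(x_2)$. Moreover, there is a constant $K$, depending only on $N$ and the values, such that if buyers $1$ and $2$ run OGA and the other buyers choose their strategies arbitrarily, then
\[
\frac1T\sum_{t=1}^T\Pr\nolimits_{x^t}[b_1\in B_1']\ \le\ \frac KT\max\{\rho_1(T),\rho_2(T)\}.
\]
In particular, this time-average is $o(1)$ whenever $1/\eta_{iT}$ and $\sum_{t=1}^T\eta_{it}$ are $o(T)$ for $i=1,2$.
\end{theorem}

By Section \ref{sec:projections}, it suffices to show that $\Pr[b_1\in B_1']$ is negligible. We do so by induction from the lowest bid, after one lemma on the gain from raising low bids.

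\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} contains \cite[Theorem 5.1]{AZL}. The eliminated sets agree unless $v_1=v_2+1$, when ours also includes the bid $v_2-2$. That bid is treated separately in \cite[Appendix D.6]{AZL}. With no assumption on the other buyers and $\eta_{it}=1/\sqrt t$, the bound there on its frequency is $O(T^{-1/4})$, whereas ours is $O(T^{-1/2})$.
\end{remark}

For $0\le k\le v_i-2$, let $U_i^k$ be the gain of buyer $i$ from projecting onto the face $\{x_i\in X_i: x_i(a)=0\text{ for all }a\le k\}$. Projection onto the affine hull of this face sets the coordinates $a\le k$ to zero and shares their mass equally among the rest. The result is non-negative, so it is also the projection onto the face. Thus $U_i^k$ is the expected gain from replacing any bid $b_i\le k$ by a uniformly random bid in $\{k+1,\dots,v_i-1\}$.

\begin{lemma}\label{lem:raise}
For $0\le k\le v_i-2$,
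\[
U_i^k\ \ge\ \frac1{Nv_1}\Pr[b_i\le k,\ b_i<m_i<v_i]\ -\ v_1\Pr[b_i\le k,\ m_i<k].
\]
\end{lemma}

\begin{proof}
We bound the gain at each bid profile with $b_i\le k$; at other profiles it is zero.
\begin{itemize}
\item If $b_i<m_i$, the old bid earns nothing, so the gain is non-negative. If also $m_i<v_i$, the gain is at least $1/(Nv_1)$: with probability at least $1/v_1$ the new bid is $v_i-1\ge m_i$, which earns at least $1/N$.
\item If $b_i=m_i=k$, the old bid earns at most $(v_i-k)/2$. The new bid wins outright and earns $(v_i-k)/2$ on average, so the gain is non-negative.
\item In every other case $m_i<k$, and the gain is at least $-v_1$.\qedhere
\end{itemize}
\end{proof}

The induction tracks the probability that buyer $1$ bids low, and the probability that buyer $1$ wins outright with a bid at most one step higher:
\[
F_k=\Pr[b_1\le k],\qquad W_k=\Pr[m_1<b_1\le k+1].
\]

\begin{proposition}\label{prop:induction}
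For $-1\le k\le\min\{v_1-3,\,v_2-2\}$, both $F_k$ and $W_k$ are negligible.
\end{proposition}

\begin{proof}
We have $F_{-1}=W_{-1}=0$. Let $k\ge0$, and suppose that $F_{k-1}$ is negligible. A bid of $k$ wins outright, loses, or ties, so
\begin{equation}\label{eq:split}
F_k\ \le\ F_{k-1}+W_k+\Pr[b_1=k<m_1]+\Pr[b_1=k=m_1].
\end{equation}
We show in turn that the last three terms are negligible.

\emph{Winning.} If $m_1<b_1\le k+1$, then $b_2\le k$ and $b_2<m_2=b_1<v_2$. Also, $m_2<k$ implies $b_1<k$. Lemma \ref{lem:raise} for buyer $2$ therefore gives
\begin{equation}\label{eq:win}
W_k\ \le\ Nv_1\big(U_2^k+v_1F_{k-1}\big).
\end{equation}

\emph{Losing.} We always have $m_1<v_1$. If $b_1\le k$ and $m_1<k$, then either $b_1<k$ or $m_1<b_1=k$. Lemma \ref{lem:raise} for buyer $1$ therefore gives
\begin{equation}\label{eq:lose}
\Pr[b_1=k<m_1]\ \le\ Nv_1\big(U_1^k+v_1F_{k-1}+v_1W_k\big).
\end{equation}

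\emph{Tying.} Let $S^k$ be the gain of buyer $1$ from projecting onto $\{x_1\in X_1: x_1(k)\le x_1(k+1)\}$. This projection averages the two coordinates when they are out of order. That is, it moves mass $s/2$ from $k$ to $k+1$, where $s=\max\{x_1(k)-x_1(k+1),0\}$. Bidding $k+1$ instead of $k$ costs $1$ if $m_1<k$, and costs nothing if $m_1>k$. If $m_1=k$, it gains at least $(v_1-k-1)-(v_1-k)/2\ge1/2$, since $k\le v_1-3$. Using $x_1(k)-x_1(k+1)\le s\le x_1(k)$, and then the independence of $b_1$ and $m_1$,
\begin{align}
4S^k\ &\ge\ s\Pr[m_1=k]-2s\Pr[m_1<k]\nonumber\\
&\ge\ \big(x_1(k)-x_1(k+1)\big)\Pr[m_1=k]-2x_1(k)\Pr[m_1<k]\nonumber\\
&\ge\ \Pr[b_1=k=m_1]-2W_k.\label{eq:tie}
\end{align}

By \eqref{eq:win}, $W_k$ is negligible. By \eqref{eq:lose} and \eqref{eq:tie}, so are the last two terms of \eqref{eq:split}, and hence so is $F_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
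If $v_1\le v_2+1$, then $\Pr[b_1\in B_1']=F_{v_1-3}$ is negligible by Proposition \ref{prop:induction}.

If $v_1\ge v_2+2$, the proposition shows that $F_{v_2-2}$ and $W_{v_2-2}$ are negligible. Let $E$ be the gain of buyer $1$ from projecting onto the single point ``always bid $v_2$''. Since $m_1\le v_2-1$, this bid always earns $d=v_1-v_2\ge2$. Consider the gain at a profile with $b_1\ne v_2$.
\begin{itemize}
\item If $b_1>v_2$, it is $b_1-v_2\ge1$.
\item If $b_1=m_1=v_2-1$, it is at least $d-(d+1)/2\ge1/2$.
\item Otherwise $b_1\le v_2-2$ or $m_1<b_1=v_2-1$, and it is at least $-v_2\ge1/2-v_1$.
\end{itemize}
The last case has probability at most $F_{v_2-2}+W_{v_2-2}$. Hence
\[
\Pr[b_1\ne v_2]\ \le\ 2E+2v_1\big(F_{v_2-2}+W_{v_2-2}\big),
\]
and the left-hand side is negligible. In both cases, \eqref{eq:potential} is the required potential and \eqref{eq:average} is the required bound.
\end{proof}

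\begin{corollary}\label{cor:welfare}
Let buyers $1$ and $2$ run OGA with $\rho_1(T),\rho_2(T)=o(T)$. If $v_1\le v_2+1$, then the time-average expected welfare is at least $v_1-1-o(1)$, and the time-average expected revenue is at least $v_1-2-o(1)$. If $v_1\ge v_2+2$, they converge to $v_1$ and $v_2$ respectively.
\end{corollary}

\begin{proof}
Welfare and revenue lie in $[0,v_1]$, so by Theorem \ref{thm:main} we need only consider profiles with $b_1\notin B_1'$. In the first case the winning bid is at least $v_1-2$, and the winner's value exceeds that bid. In the second case buyer $1$ wins with the bid $v_2$.
\end{proof}

\section{Conclusions \& Open Problems}

The second-price outcome follows from the absence of regret against three kinds of projection: onto faces of the simplex, onto the sets $\{x_1(k)\le x_1(k+1)\}$, and onto one vertex. The algorithm enters only through Lemma \ref{lem:regret}. Convergence therefore holds for any learners with sublinear regret against these projections, and buyer $1$ avoids $B_1'$ in every proximal correlated equilibrium in the sense of \cite{CDLWZ}.

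The dependence on the values remains open. With $L=Nv_1^2$, inequalities \eqref{eq:split}--\eqref{eq:tie} combine to
\[
F_k\ \le\ (L^2+4L+1)F_{k-1}+Nv_1U_1^k+4S^k+(L+3)Nv_1U_2^k.
\]
Unrolling this recursion makes the weights in \eqref{eq:potential} explicit, and gives $K=(Nv_1)^{O(v_2)}$. As in \cite{AZL}, this is exponential in $v_2$, and we do not resolve the question raised there of whether a polynomial bound holds. It would also be interesting to know whether projections onto half-spaces help in Bayesian auctions.

\end{document}
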